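\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Scharlemann's Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\bd}{\partial}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\quad}

\title{Degenerate refillings of a handlebody complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a handlebody in a compact orientable $3$--manifold, with irreducible and $\bd$--irreducible exterior. We show that two essentially intersecting meridians of $W$ both refill to give reducible manifolds if and only if their boundaries both bound M\"obius bands in the exterior. There is no restriction on the genus of $W$ or on the ambient manifold. We also compare reducible with $\bd$--reducible refillings and, in genus two, $\bd$--reducible refillings with each other. In particular we settle the remaining case of Scharlemann's conjecture on refilling meridians.
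\end{abstract}

\maketitle

\section{Background}

A handlebody $W$ in the interior of a compact orientable $3$--manifold $M$ can be cut along any of its meridians, that is, its essential disks. Cutting along $\alpha$ adds a $2$--handle to the exterior $N=M-\operatorname{int}W$. The result $M[\alpha]$ is said to be obtained by \emph{refilling} $\alpha$. Call a $3$--manifold \emph{degenerate} if it is reducible or $\bd$--reducible. When $W$ has genus two and $M=S^3$, the degenerate refillings are those that turn $W$ into a split link or an unknot. How are two meridians with degenerate refillings related?

Scharlemann \cite{Sc2} proposed an answer for genus two. He calls $(M,W)$ \emph{admissible} if $M$ has no non-separating sphere and no lens space summand, any two curves of $\bd M$ that compress in $M$ are isotopic in $\bd M$, the exterior $N$ is irreducible, and $\bd M$ is incompressible in $N$.

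\begin{conj}
Let $\alpha,\beta$ be meridians of a genus two handlebody $W$, with $(M,W)$ admissible. If $M[\alpha]$ and $M[\beta]$ are both degenerate, then either $M=S^3$ and $W$ is unknotted, or $\alpha$ and $\beta$ are aligned.
\end{conj}

Alignment is defined in \cite[Definitions 2.1--2.3]{Sc2}. All we need to know about it is that disjoint meridians are aligned. The closest earlier results are these.

\begin{itemize}
\item Scharlemann \cite{Sc2} treats the cases in which $N$ is $\bd$--reducible, both meridians separate, or $|\bd\alpha\cap\bd\beta|\le4$.

\item Taylor \cite{Ta1,Ta3}, using the sutured manifold theory of \cite{Ta2}, proves most of the conjecture, including the case $M=S^3$. For non-degenerate $N$ he obtains ``disjoint'' in place of ``aligned''. His result \cite[Corollary 6.2]{Ta3} excludes lens space summands, and it leaves open the case in which an essential annulus in $N$ joins $\bd M$ to the boundary of a meridian.

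\item Scharlemann and Wu \cite[Theorem 4.2]{SW} consider $2$--handles attached to a simple manifold along a boundary component of any genus. If one handle gives a reducible manifold and another a $\bd$--reducible one, then the attaching curves are disjoint or lie in a common once-punctured torus.

\item Guo \cite{Gu} has recently shown that two \emph{separating} curves on a \emph{simple} manifold are disjoint if both give reducible handle additions. This improves the bound $4$ on the intersection number due to Zhang, Qiu and Li \cite{ZQL}, and a later bound $2$ of Qiu and Zhang.
\end{itemize}

Here we finish the proof of the conjecture and replace the admissibility conditions on $M$ by two explicit exceptions, both of which occur. The main step has nothing to do with genus two. It determines exactly when two intersecting meridians both have reducible refillings. The genus is arbitrary, the meridians need not separate, and $N$ may contain essential annuli and tori. The same argument extends Guo's theorem to non-separating curves in genus at least three.

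We push the boundary of one meridian into the other refilling and do Dehn surgery on it. This device comes from Gabai's work on band sums \cite{Ga2}. It is used in \cite[Proposition 2.6]{Sc2}, and we believe it also underlies \cite[Theorem 4.2]{SW}. Known theorems on Dehn filling then apply unless a torus gets in the way. Our main task is to show that such a torus either cables the curve inside $N$, or confines both curves to a subsurface of Euler characteristic $-2$. In the second case the problem can be moved to genus two, where Taylor's theorem is available. Guo also ends with Taylor's theorem, after a different reduction of genus.

\section{The theorem and some examples}

All $3$--manifolds are compact and orientable, and are connected unless we say otherwise. Lens spaces include $\RP^3$ but not $S^3$ or $S^1\times S^2$. An annulus or torus is \emph{essential} if it is incompressible and not $\bd$--parallel. A manifold is \emph{atoroidal} if it has no essential torus, and \emph{simple} if it is non-degenerate and has no essential annulus or torus. Regular neighborhoods are denoted by $\eta$.

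\begin{defin}
A simple closed curve $a$ in the boundary of a $3$--manifold $Y$ is \emph{cabled in $Y$}, with \emph{order} $p\ge2$, if there is a solid torus $V\subset Y$ such that $V\cap\bd Y$ is an annular neighborhood of $a$, and $a$ winds $p$ times around $V$.
\end{defin}

Attaching a $2$--handle along a cabled curve creates a lens space summand. A curve is cabled with order $2$ exactly when it bounds a properly embedded M\"obius band, and then the summand is $\RP^3$.

\begin{thm}\label{thm:main}
Let $W\subset M$ be a handlebody of genus $g\ge2$ whose exterior $N$ is non-degenerate. Let $\alpha,\beta$ be meridians of $W$ that cannot be isotoped to be disjoint.
\begin{enumerate}
\item $M[\alpha]$ and $M[\beta]$ are both reducible if and only if $\bd\alpha$ and $\bd\beta$ both bound M\"obius bands in $N$.
\item If $M[\alpha]$ is reducible and $M[\beta]$ is $\bd$--reducible, then $\bd\alpha$ is cabled in $N$.
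\item If $g=2$ and both refillings are degenerate, then either
\begin{itemize}
\item $\bd\alpha$ and $\bd\beta$ both bound M\"obius bands in $N$, or
\item both refillings are irreducible, all their $\bd$--reducing disks have boundary on $\bd M$, and every curve of $\bd M$ that compresses in $M[\alpha]$ meets every curve that compresses in $M[\beta]$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:conj}
Scharlemann's Conjecture is true. Moreover, suppose only that $g=2$, that $N$ is non-degenerate, that $M$ has no $\RP^3$ summand, and that any two curves of $\bd M$ that compress in $M$ can be isotoped to be disjoint. Then any two meridians with degenerate refillings can be isotoped to be disjoint.
\end{cor}

\begin{proof}
The hypotheses of the second statement exclude both alternatives in Theorem \ref{thm:main}(3). They hold for any admissible pair with $N$ $\bd$--irreducible. When $N$ is $\bd$--reducible the conjecture is \cite[Proposition 2.5]{Sc2}.
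\end{proof}

Parts (1) and (2) immediately give the following.

\begin{cor}\label{cor:count}
Suppose $N$ is non-degenerate. If $M$ has no $\RP^3$ summand, then at most $3g-3$ isotopy classes of meridians have reducible refillings. If $M$ has no lens space summand and $M[\alpha]$ is reducible, then every meridian with a degenerate refilling can be isotoped off $\alpha$.
\end{cor}

The handlebody enters the proof only through the fact that $\bd\alpha$ and $\bd\beta$ have algebraic intersection number zero. For a simple closed curve $a\subset\bd N$, let $N[a]$ be the result of attaching a $2$--handle along $a$.

\begin{defin}
Simple closed curves $a,b$ in a closed orientable surface \emph{cross} if they cannot be isotoped to be disjoint, nor to lie in a common once-punctured torus. They \emph{cross incoherently} if their geometric intersection number exceeds the absolute value of their algebraic intersection number.
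\end{defin}

These two numbers agree in a once-punctured torus, so curves that cross incoherently do cross. The boundaries of the meridians in Theorem \ref{thm:main} cross incoherently. So do any two essentially intersecting curves of which one separates.

\begin{thm}\label{thm:handle}
Let $N$ be non-degenerate, and let $a,b$ be curves that cross in a component $F$ of $\bd N$.
\begin{enumerate}
\item If $N[a]$ is reducible and $N[b]$ is $\bd$--reducible, then $a$ is cabled in $N$.
\item If $N[a]$ and $N[b]$ are reducible and $a,b$ cross incoherently, then $a$ and $b$ both bound M\"obius bands in $N$.
\item If $N$ is simple and $\bd N$ is not a single surface of genus two, then $N[a]$ and $N[b]$ are not both reducible.
\end{enumerate}
\end{thm}

We first show that the restrictions in Theorem \ref{thm:main} are needed. The examples, and some later proofs, use a standard gluing lemma.

\begin{lemma}\label{lem:glue}
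Let $Y_1,Y_2$ be irreducible, possibly disconnected, and let $Y$ be obtained by gluing them along a compact subsurface $S$ of their boundaries. Suppose that the curves $\bd S$ are essential in each $\bd Y_i$, and that the boundary of every $\bd$--reducing disk of $Y_i$ meets $\bd S$ at least four times. Then $S$ is incompressible and $Y$ is non-degenerate.
\end{lemma}

\begin{proof}
If the boundary of a disk in $Y_i$ misses $\bd S$, then it bounds a disk in $\bd Y_i$, and this disk also misses $\bd S$. So $S$ is incompressible, $Y$ is irreducible, and every $\bd$--reducing disk of $Y$ meets $S$. A $\bd$--reducing disk meeting $S$ minimally meets it in arcs essential in $S$. An outermost such arc cuts off a disk in some $Y_i$ whose boundary meets $\bd S$ twice. That boundary bounds a disk in $\bd Y_i$, so the arc is inessential in $S$, a contradiction.
\end{proof}

\begin{prop}\label{prop:examples}
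There are pairs $(M,W)$ with non-degenerate exterior of each of the following kinds.
\begin{enumerate}
\item The genus is any $g\ge2$, and two meridians that cannot be made disjoint have reducible refillings.
\item The genus is any $g\ge3$, $M=S^3$, and there are pairs of meridians with $\bd$--reducible refillings and arbitrarily large intersection number.
\item The genus is any $g\ge2$, $M$ has no $\RP^3$ summand, and $3g-3$ non-isotopic meridians have reducible refillings.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Two lines cut $\RP^2$ into two lunes. Remove a disk from each lune to get a surface $S_0$, and glue on an annulus with $g-2$ crosscaps to get a closed surface $S$. The orientable twisted $I$--bundle $N$ over $S$ is non-degenerate, and $\bd N$ has genus $g$. The preimage of $S_0$ in $\bd N$ is a four-holed sphere $\Sigma$. The preimages $a,b\subset\Sigma$ of the lines meet twice, form no bigon, and bound M\"obius bands in $N$. Attach a handlebody $W$ in which all curves of $\bd\Sigma$ bound disks. Then $a$ and $b$ bound disks in $W$ too. Each refilling has non-empty boundary and an $\RP^3$ summand.

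(2) For $g\ge 2$, take a planar graph with two vertices joined by $g+1$ edges, tie a trefoil in each edge, and let $W$ be a regular neighborhood. The exterior is $P\times I$, where $P$ is a sphere with $g+1$ holes, with a trefoil exterior glued to each annulus of $\bd P\times I$ along a meridional annulus. It is non-degenerate by Lemma \ref{lem:glue}. If $e\subset P$ is essential and not $\bd$--parallel, then $e\times\{0\}$ bounds a meridian. The annulus $e\times I$ caps off to a $\bd$--reducing disk in the refilling. When $g\ge3$ there are such curves $e$ with arbitrarily large intersection number.

(3) In the handlebody just constructed choose $3g-3$ disjoint, non-isotopic meridians. Their boundaries, pushed into the exterior, form an unlink. Surgery with coefficient $3$ on each component gives a connected sum of lens spaces of order $3$. Its effect on the exterior is to attach a solid torus along a neighborhood of each of the curves, which becomes cabled with order $3$. The new exterior is non-degenerate by Lemma \ref{lem:glue}.
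\end{proof}

\section{From handle addition to Dehn filling}\label{sec:dehn}

For a slope $r$ on a torus $T\subset\bd X$, write $X(r)$ for the Dehn filling, and write $\Delta$ for the distance between slopes. A \emph{cable space} is a Seifert fibered space over the annulus with one singular fiber. Say that $T$ is \emph{cabled along $s$} if $X$ contains a cable space that has $T$ as a boundary component, with fibers of slope $s$ on $T$. We use three known results.

\begin{thm}\label{thm:quoted}
Let $X$ be non-degenerate, let $r\ne s$ be slopes on a torus $T\subset\bd X$, and suppose that $X(s)$ is reducible.
\begin{enumerate}
\item[(a)] {\rm(Gordon and Luecke \cite{GL})} If $X(r)$ is reducible, then $\Delta(r,s)=1$.
\item[(b)] {\rm(Scharlemann \cite[Theorem 6.1]{Sc1})} If $X(r)$ is $\bd$--reducible, then $\Delta(r,s)=1$ and $T$ is cabled along $s$.
\item[(c)] {\rm(Gabai \cite[Corollary 2.4]{Ga1}; see \cite[Sections 4 and 5]{Go})} If $X$ is simple and $\bd X$ consists of three or more tori, then $X(r)$ is irreducible.
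\end{enumerate}
\end{thm}

We also need a standard fact about annuli.

\begin{lemma}\label{lem:annuli}
Let $\mathcal A$ be a finite union of disjoint essential annuli in an irreducible manifold $Y$. If $Y$ is $\bd$--reducible, then some $\bd$--reducing disk misses $\mathcal A$. If $Y$ is $\bd$--irreducible, then $\mathcal A$ is $\bd$--incompressible.
\end{lemma}

\begin{proof}
A $\bd$--compression of $\mathcal A$ turns one annulus into a disk that can be pushed off $\mathcal A$. This disk is essential, for otherwise it cuts off a ball and the annulus is compressible or $\bd$--parallel. This proves the second statement. For the first, a $\bd$--reducing disk that meets $\mathcal A$ minimally meets it only in spanning arcs, and an outermost such arc gives a $\bd$--compression.
\end{proof}

Suppose that a homotopically non-trivial curve is cabled in $Y$ by means of $V$. Then the frontier of $V$ is an incompressible annulus. It is not $\bd$--parallel through $V$, so it is essential unless $Y$ is a solid torus.

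For the rest of this section $N$ is non-degenerate and $a,b$ cross in $F\subset\bd N$. In particular $F$ has genus at least two. Let $C=C_b$ be the compression body obtained from $F\times I$ by attaching a $2$--handle along $b\times\{1\}$. Its boundary consists of $F=F\times\{0\}$ and a surface $F_b$ without spheres, and $\chi(F_b)=\chi(F)+2$. We have $N[b]=N\cup_FC$.

Recall two standard properties of $C$. A closed connected incompressible surface in $C$ is parallel to a component of $F_b$. An essential disk in $C$ either has boundary isotopic to $b$, or cuts off a solid torus $U$ that meets $F$ in a once-punctured torus. In the second case $b$ is, up to isotopy, the meridian curve of $U$.

Let $K$ be the curve $a$, regarded as a knot in $N\cup_FC$, and put
\[
X=N[b]-\operatorname{int}\eta(K),\qquad T=\bd\eta(K),\qquad G=F\cap X .
\]
The surface $G$ cuts $X$ into copies of $N$ and $C$. Let $\mu$ be the meridian of $K$ and $\lambda$ the slope of $\bd G$. Then $\Delta(\mu,\lambda)=1$ and
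\[
X(\mu)=N[b],\qquad X(\lambda)=N[a]\cup_{F_a}C[a].
\]

\begin{lemma}\label{lem:X}
Every essential disk of $C$ meets $a$. The surface $G$ is incompressible, and $X$ is non-degenerate and not Seifert fibered. A reducing sphere of $N[a]$ is a reducing sphere of $X(\lambda)$.
\end{lemma}

\begin{proof}
The first statement holds because $a$ and $b$ cross. Hence $G$ is incompressible on both sides, and $X$ is irreducible. The surface $\bd X-T=(\bd N-F)\cup F_b$ misses $G$ and is incompressible in $N$ and in $C$, so it is incompressible in $X$. The torus $T$ is incompressible because $X$ is irreducible and has other boundary components. In a Seifert fibration, an incompressible surface with negative Euler characteristic would be horizontal and would meet every boundary component, but $G$ misses $F_b$. Finally, $C[a]$ is connected and meets $\bd X(\lambda)$. So a ball in $X(\lambda)$ bounded by a sphere in $N[a]$ must lie in $N[a]$.
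\end{proof}

\begin{lemma}\label{lem:parallel}
Suppose that an annulus in $N$ joins $a$ to a curve $u\subset\bd N$ disjoint from $b$. Then $N[b]$ is irreducible, and every $\bd$--reducing disk of $N[b]$ meets $u$.
\end{lemma}

\begin{proof}
The curve $u$ survives in $\bd N[b]$, and $K$ is parallel to it. So $K$ can be isotoped off any sphere, and off any disk that misses $u$. Since $X$ is non-degenerate, such a sphere or disk is inessential.
\end{proof}

A cable space at $T$ may pass through $G$ many times, so it does not obviously cable $a$ in $N$. The next proposition deals with this.

\begin{prop}\label{prop:cable}
Suppose that $N[a]$ is reducible, $N[b]$ is degenerate, and $T$ is cabled along $\lambda$. Then $a$ is cabled in $N$.
\end{prop}

\begin{proof}
Write $X=X_0\cup_{T'}X'$, where $X_0$ is the cable space and $p\ge2$ is the order of its singular fiber. The manifold $X'$ is irreducible and contains $F_b$, so $T'$ is incompressible and $X'$ is non-degenerate. Let $\lambda'$ be the fiber slope on $T'$. The filling $X_0(\mu)$ is a solid torus whose meridian $\mu'$ satisfies $\Delta(\mu',\lambda')=p$. Thus
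\[
N[b]=X'(\mu'),\qquad X(\lambda)=X'(\lambda')\,\#\,L
\]
for a lens space $L$. By Theorem \ref{thm:quoted}(a) and (b), $X'(\lambda')$ is irreducible. It has non-empty boundary, so uniqueness of prime decomposition gives:
\begin{itemize}
\item[$(*)$] Every reducing sphere of $X(\lambda)$ bounds a punctured lens space, and $X(\lambda)$ does not contain two disjoint punctured lens spaces.
\end{itemize}

Isotope $T'$ to meet $G$ minimally. Then $G\cap X_0$ is essential in $X_0$. It meets $T$ in fibers, so it is vertical, and we may assume it misses the singular fiber. Hence there is a pair $(V,B)$ of the following kind: $V$ is a solid torus in $\operatorname{int}X-G$, and $B\subset X-\operatorname{int}V$ is an annulus joining a curve of slope $\lambda$ in $T-\bd G$ to a curve of $\bd V$ that winds at least twice around $V$. Among all such pairs choose one minimizing $|B\cap G|$.

Both $B$ and $G$ are $\pi_1$--injective, so innermost disk exchanges show that all curves of $B\cap G$ are essential in both. None of them is parallel to $a$ in $F$. Otherwise take such a curve nearest to $\bd G$, and replace the part of $B$ between it and $T$ by the annulus in $G$ between it and $T$. A small push then lowers $|B\cap G|$.

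Let $B_1,\dots,B_k$ be the annuli into which $G$ cuts $B$, numbered from $T$. Let $c_{i-1}$ be the end of $B_i$ nearer to $T$. We identify $c_0$ with $a$.

\step{Claim}{\sl If $B_i\subset C$, then $c_{i-1}$ is a boundary curve of an essential annulus $A\subset C$ with $\bd A\subset F$.}

\step{Proof of Claim}If $i=k$, then $V\cup\eta(B_k)$ cables $c_{k-1}$ in $C$, and we take its frontier. If $i<k$ we take $A=B_i$. For $i=1$ its ends are not parallel in $F$, so it is essential. For $1<i<k$, suppose that $B_i$ is parallel into $F$ across a solid torus $R$. The annulus $R\cap F$ does not contain $a$, so it lies in $G$. Also $V\not\subset R$. Otherwise $B_k\subset R$, and the generator $c_{k-1}$ of $\pi_1(R)$ would be a proper power. So an isotopy across $R$ lowers $|B\cap G|$. This proves the claim.

\medskip
By Lemma \ref{lem:annuli}, the annulus $A$ of the claim misses an essential disk $D$ of $C$. Lemma \ref{lem:X} therefore shows that $B_1\subset N$. If $k=1$, then $V\cup\eta(B_1)$ cables $a$ in $N$ and we are done. Suppose $k\ge2$, put $c=c_1$, and take $A$ and $D$ for $i=2$. We derive a contradiction.

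\step{Case 1}$b$ can be isotoped off $c$.

\medskip
By Lemma \ref{lem:parallel}, $N[b]$ is irreducible, hence $\bd$--reducible, and every $\bd$--reducing disk meets the copy $c'$ of $c$ in $F_b$. In particular $c'$, which is homotopic to $\lambda$ in $X$ and so is essential in $F_b$, bounds no disk in $N[b]$.

Extend $B_1$ vertically through $C$ to an annulus $E\subset X$ from $T$ to $c'$, and isotope $E$ to meet $T'$ minimally. The intersection is non-empty and consists of essential curves. The first is homotopic in $X_0$ to $\lambda$, so they all have slope $\lambda'$. The solid torus $X_0(\mu)$, together with a neighborhood of the last subannulus of $E$, therefore cables $c'$ in $N[b]$.

A $\bd$--reducing disk missing the frontier of this solid torus could be isotoped off $c'$. So by Lemma \ref{lem:annuli} the frontier is not essential, and $N[b]$ is a solid torus. Since $K$ is parallel to $c'$, its exterior $X$ is Seifert fibered. This contradicts Lemma \ref{lem:X}.

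\step{Case 2}$b$ cannot be isotoped off $c$.

\medskip
Then $\bd D$ is not isotopic to $b$. So $D$ cuts off a solid torus $U$, and $c$ and $A$ lie in $U$. If $c$ were a longitude of $U$, then $A$ would be parallel to both annuli of $\bd U-\bd A$. One of these misses $D$, so $A$ would be $\bd$--parallel in $C$. Hence $c$ winds at least twice around $U$.

Shrink $U$ to a solid torus $U'$ that meets $F$ only in a neighborhood of $c$. The annulus $B_1$ caps off to a disk $D_c\subset N[a]$ bounded by $c$, and $L_1=U'\cup\eta(D_c)$ is a punctured lens space in $X(\lambda)$. By innermost disk surgery choose a reducing sphere $S$ of $N[a]$ that misses $\eta(D_c)$. By Lemma \ref{lem:X} and $(*)$, it bounds a punctured lens space $L_0\subset X(\lambda)$. The set $C[a]\cup L_1$ is connected, misses $S$, and meets $\bd X(\lambda)$. So $L_0$ and $L_1$ are disjoint, contradicting $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:handle}(1)]
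By Lemma \ref{lem:X}, $X$ is non-degenerate and $X(\lambda)$ is reducible, while $X(\mu)$ is $\bd$--reducible. Apply Theorem \ref{thm:quoted}(b) and then Proposition \ref{prop:cable}.
\end{proof}

\section{When the boundary has genus two}

In this section we prove the following.

\begin{prop}\label{prop:genus2}
Let $N$ be non-degenerate, with boundary consisting of a genus two surface $F$ and possibly some tori. Suppose that $a,b\subset F$ cross incoherently and that $N[a]$ and $N[b]$ are degenerate. Then $a$ and $b$ both bound M\"obius bands in $N$.
\end{prop}

The proof is essentially Taylor's \cite[Sections 3--6]{Ta3}, except that we keep track of the lens space summands that he excludes. The use of two kinds of boundary curve in Lemma \ref{lem:Q} goes back to \cite{SW} and \cite[Section 3]{Sc2}.

Given a surface $Q\subset N$ and a closed $1$--manifold $b\subset\bd N$, a \emph{$b$--boundary compressing disk} is a disk with interior disjoint from $Q$ whose boundary consists of an arc in $Q$ and an arc in $b$.

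\begin{thm}[Taylor {\cite[Theorem 9.5]{Ta2}, \cite[Theorem 2.1]{Ta3}}]\label{thm:taylor}
Let $(N,\gamma)$ be a taut sutured manifold, and let $b$ be a suture whose two adjacent regions are both pairs of pants or both once-punctured tori. Let $\kappa\subset N[b]$ be the cocore of the $2$--handle. Let $Q\subset N$ be an orientable surface, with no sphere or disk component, whose boundary meets $\gamma$ minimally and meets $b$. Then one of the following holds.
\begin{enumerate}
\item $Q$ has a compressing disk or a $b$--boundary compressing disk.
\item The pair $(N[b],\kappa)$ has a summand consisting of a lens space and a core of its genus one Heegaard splitting.
\item $(N[b],\gamma-b)$ is taut. If the adjacent regions are pairs of pants and $0\ne y\in H_2(N[b],\bd N[b])$, then $\kappa$ can be properly isotoped off a conditioned surface that represents $\pm y$ and is the first surface of a taut sutured manifold hierarchy.
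\item $-2\chi(Q)+|\bd Q\cap\gamma|\ge2\,|\bd Q\cap b|$.
\end{enumerate}
\end{thm}

In (2) the exterior of the core is a solid torus in $N$ that cables $b$. In (3) we use only that $N[b]$ is irreducible and that the first surface is incompressible.

\begin{lemma}\label{lem:nocomp}
Let $N$ be non-degenerate and let $Q\subset N$ be $\bd$--incompressible, with $\bd Q$ meeting $b$ minimally. Then $Q$ has no $b$--boundary compressing disk.
\end{lemma}

\begin{proof}
The arc of such a disk in $Q$ would be inessential. So an arc of $b$ and an arc of $\bd Q$ would be homotopic rel endpoints in $N$, and hence in $\bd N$. This contradicts minimality.
\end{proof}

\begin{lemma}\label{lem:twocables}
If $a$ and $b$ are cabled in a non-degenerate manifold $N$ and cannot be isotoped to be disjoint, then both bound M\"obius bands in $N$.
\end{lemma}

\begin{proof}
Let $V_a,V_b$ be the solid tori and $A_a,A_b$ their frontiers. These annuli are essential, so they are $\bd$--incompressible. Put $a$ and $b$ in minimal position, with $\bd A_a$ and $\bd A_b$ close to them, and remove inessential circles of $A_a\cap A_b$. By Lemma \ref{lem:nocomp} every arc of intersection spans both annuli. There are such arcs, so there are no circles.

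A component of $A_b\cap V_a$ is therefore a rectangle. Its boundary crosses the annuli $A_a$ and $V_a\cap\bd N$ alternately, twice each, so it has algebraic intersection number $\pm2$ with $a$ on $\bd V_a$. The rectangle is thus a meridian disk of $V_a$, and $a$ has order $2$. The same argument applies to $b$.
\end{proof}

\begin{lemma}\label{lem:Q}
Under the hypotheses of Proposition \ref{prop:genus2}, $N$ contains a connected, incompressible, $\bd$--incompressible planar surface $Q$ with $n\ge2$ boundary curves, all essential in $F$, of which at least $n-1$ cross $b$ incoherently.
\end{lemma}

\begin{proof}
For an essential curve $e\subset F$, call a curve disjoint from $e$ \emph{$e$--trivial} if it bounds a disk in $C_e$. Call a connected planar surface $Q\subset N$ with $\bd Q\subset F-e$ \emph{$e$--critical} if either
\begin{itemize}
\item exactly one curve of $\bd Q$ is not $e$--trivial (the \emph{disk case}), or
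\item all curves of $\bd Q$ are $e$--trivial, and capping them by disjoint disks in $C_e$ gives a reducing sphere $\widehat Q$ of $N[e]$ (the \emph{sphere case}).
\end{itemize}
The boundary of $N[a]$ consists of tori, so $N[a]$ is reducible or is a solid torus. Hence there is an $a$--critical surface. Among all $e$ that cross $b$ incoherently and all $e$--critical $Q$, minimize $n=|\bd Q|$.

Every curve of $\bd Q$ is essential in $F$, since an innermost inessential one could be capped off in $N$. Also $Q$ is incompressible. A compression would give two surfaces with fewer boundary curves, and one of them would be $e$--critical. (When a reducing sphere is surgered along a disk, one of the resulting spheres is reducing.) Since $N$ is non-degenerate, $n\ge2$.

An essential $e$--trivial curve is either parallel to $e$ or bounds a once-punctured torus containing $e$. In the second case it meets $b$ essentially, because $e$ crosses $b$, and it separates $F$. So every $e$--trivial curve of $\bd Q$ crosses $b$ incoherently.

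It remains to prove $\bd$--incompressibility. We may assume that some curve of $\bd Q$ is parallel to $e$. If none is, then the $e$--trivial curves of $\bd Q$ are separating, and so are parallel to a single curve $e^*$ in the genus two surface $F$. Since $N[e^*]\subset N[e]$, the surface $Q$ is $e^*$--critical, and we replace $e$ by $e^*$.

Suppose $Q$ has a $\bd$--compressing disk, meeting $F$ in an arc $\epsilon$. This disk abuts just one side of $Q$. Take $e$ to be a curve of $\bd Q$ pushed off to the other side, so that $\epsilon$ misses $e$.

\step{Case 1}$\epsilon$ joins different curves $u,v$ of $\bd Q$.

\medskip
Say $u$ is $e$--trivial. The $\bd$--compression replaces $u$ and $v$ by one curve, which is homotopic to $v$ in $C_e$. In the sphere case $\widehat Q$ changes by an isotopy. So the new surface is $e$--critical, contradicting minimality.

\step{Case 2}$\epsilon$ has both ends on one curve $u$.

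\medskip
The $\bd$--compression gives surfaces $Q_1,Q_2$, each with fewer than $n$ boundary curves. It replaces $u$ by curves $u_i\subset\bd Q_i$ that bound a pair of pants with $u$. If two of $u,u_1,u_2$ are $e$--trivial, then so is the third.

If $u$ is not $e$--trivial, then some $u_i$ is not, and $Q_i$ is $e$--critical. If $u$ is $e$--trivial and neither $u_i$ is, then a $Q_i$ whose other boundary curves are all $e$--trivial is $e$--critical. Suppose all three are $e$--trivial. In the disk case, the $Q_i$ containing the non-trivial curve is $e$--critical. In the sphere case, push $\widehat Q$ across the $\bd$--compressing disk. The cap of $u$ becomes an annulus in $C_e$ with null-homotopic boundary curves $u_1,u_2$. This annulus has a compressing disk missing the other caps. Compressing gives $\widehat Q_1$ and $\widehat Q_2$, and one of them is reducing. Each possibility contradicts minimality.
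\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:genus2}]
By symmetry and Lemma \ref{lem:twocables}, it is enough to show that $b$ is cabled. Take $Q$ from Lemma \ref{lem:Q}, with $\bd Q$ meeting $b$ minimally. Call an arc of $\bd Q-b$ a \emph{wave} if both its ends lie on the same side of $b$. A curve that crosses $b$ incoherently has a wave on each side of $b$. So $\bd Q$ has at least $2(n-1)$ waves.

If $b$ separates, let $\gamma=b$. Otherwise regard $F-b$ as a torus with two punctures, and choose a wave at each puncture. The resulting loops are essential in the torus. For if one bounded a disk, then it or the other loop would bound a disk with no puncture inside, contradicting minimality. So the two loops cut the torus into two annuli. In each annulus choose a core that meets every spanning arc of $\bd Q-b$ once and is otherwise disjoint from $\bd Q$. Let $\gamma$ be the union of $b$ and these two cores.

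In either case $\bd Q$ meets $\gamma$ minimally, and counting waves gives
\begin{equation}\label{eq:waves}
|\bd Q\cap b|-|\bd Q\cap(\gamma-b)|\ \ge\ 2(n-1).
\end{equation}
The curves $\gamma$ cut $F$ into two once-punctured tori or two pairs of pants. The sutured manifold $(N,\gamma)$ is taut. Indeed $N$ is non-degenerate, and since $|\gamma|$ is odd, a surface of Thurston norm zero bounded by $\gamma$ would have a disk component.

Apply Theorem \ref{thm:taylor}. Lemmas \ref{lem:Q} and \ref{lem:nocomp} exclude (1). Conclusion (4) says that the left side of \eqref{eq:waves} is at most $-2\chi(Q)=2n-4$, which is false. If (3) holds, then $N[b]$ is irreducible and degenerate, so it is a solid torus and $b$ is non-separating. An incompressible surface representing a generator of $H_2(N[b],\bd N[b])$ has a meridian disk as a component. So some meridian disk misses $\kappa$, and it is a $\bd$--reducing disk for $N$, which is impossible. This leaves (2), so $b$ is cabled.
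\end{proof}

\section{When both handle additions are reducible}

We return to the notation of Section \ref{sec:dehn}. We will use a consequence of a theorem of Myers \cite{My}: if $S$ is a closed oriented surface without sphere components, possibly disconnected, then there is a simple manifold whose oriented boundary is $S$ together with one further torus. The next lemma combines Theorem \ref{thm:quoted}(c) with a trick of Luecke; see \cite[Remark 4.2]{Wu}.

\begin{lemma}\label{lem:large}
Let $X_0$ be non-degenerate and atoroidal, and let $T\subset\bd X_0$ be a torus. If $\bd X_0-T$ is neither empty nor a single torus, then at most one filling of $X_0$ along $T$ is reducible.
\end{lemma}

\begin{proof}
To each boundary component of genus at least two, glue a simple manifold bounded by that surface and two tori. The result $X_1$ is non-degenerate and is bounded by at least three tori. It is atoroidal, because the added pieces contain no essential annuli or tori. A reducing sphere of $X_0(r)$ is still reducing in $X_1(r)$, because every added piece meets $\bd X_1(r)$. Now $X_1$ is either simple or Seifert fibered. In the first case use Theorem \ref{thm:quoted}(c). In the second, only the fiber slope can give a reducible filling.
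\end{proof}

\begin{prop}\label{prop:trichotomy}
Let $N$ be non-degenerate, let $a,b\subset F$ cross, and suppose that $N[a]$ and $N[b]$ are reducible. Then one of the following holds.
\begin{enumerate}
\item $a$ is cabled in $N$.
\item $\bd N=F$, and $F$ has genus two.
\item $N$ contains an essential annulus. Moreover, after an isotopy $a$ and $b$ lie in a four-holed sphere or two-holed torus $\Sigma\subset F$ whose boundary curves are essential.
\end{enumerate}
\end{prop}

\begin{proof}
Both $X(\mu)$ and $X(\lambda)$ are reducible. Cut $X$ along a maximal family of disjoint, non-parallel essential tori, and let $X_0$ be the piece containing $T$. It is non-degenerate and atoroidal, it is not $T^2\times I$, and $\bd X_0\ne T$.

Suppose that $\bd X_0-T$ is not a single torus. By Lemma \ref{lem:large}, $X_0(r)$ is irreducible for some $r\in\{\mu,\lambda\}$. It is not a solid torus, so its boundary tori are incompressible. Then $X(r)$ is a union of irreducible pieces along incompressible tori, so it is irreducible, a contradiction.

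Hence $\bd X_0-T$ is a single torus $T'$. If $T'\subset\bd X$, then $\bd N[b]=T'$ and (2) holds. Otherwise $T'$ is essential in $X$ and separates $T$ from $\bd N[b]$. Isotope it to meet $G$ minimally, so that all curves of $T'\cap G$ are essential in both surfaces. There is at least one such curve, since a torus in $N$ does not separate $T$ from $F_b$, and an incompressible torus in $C$ is parallel into $F_b$.

\step{Case 1}Some curve of $T'\cap G$ is parallel to $a$ in $F$.

\medskip
Then an annulus in $G\cap X_0$ joins $T$ to $T'$. A regular neighborhood of the union of this annulus with $T\cup T'$ is the product of a pair of pants and a circle, with fibers of slope $\lambda$ on $T$. Its third boundary torus is not $\bd$--parallel in $X_0$, so it compresses and bounds a solid torus on the other side. The fiber is not a meridian of this solid torus, because $T$ is incompressible. It is not a longitude, because $X_0$ is not $T^2\times I$. So $X_0$ is a cable space, and Proposition \ref{prop:cable} gives (1).

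\step{Case 2}No curve of $T'\cap G$ is parallel to $a$.

\medskip
The components of $T'\cap N$ and $T'\cap C$ are incompressible annuli. If one were parallel to an annulus in $F$, the latter would lie in $G$, contradicting minimality. So all of them are essential. In particular $N$ contains an essential annulus.

Cut $C$ along $T'\cap C$, and let $H_0$ be the piece containing $a$. It misses $F_b$. Let $H$ be the union of $H_0$ with those components of $C-H_0$ that miss $F_b$. The frontier $\mathcal A$ of $H$ is a non-empty union of essential annuli, and every component of $C-H$ meets $F_b$. Let $\Sigma$ be the component of $H\cap F$ containing $a$. Its boundary is non-empty and essential in $F$.

\step{Claim 1}{\sl $b$ can be isotoped into $\Sigma$.}

\step{Proof of Claim 1}By Lemma \ref{lem:annuli} some essential disk $D$ of $C$ misses $\mathcal A$. It meets $a$, so $D\subset H$ and $\bd D\subset\Sigma$. If $\bd D$ is isotopic to $b$ we are done. Otherwise $D$ cuts off a solid torus $U$. Each component of $C-H$ misses $D$ and meets $F_b$, so it misses $U$. Thus $U\cap F\subset\Sigma$, and $b$ can be isotoped into $U\cap F$.

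\step{Claim 2}{\sl $\chi(\Sigma)\ge-2$.}

\step{Proof of Claim 2}Let $F'$ be the closed surface $(F-H)\cup\mathcal A$, pushed into the interior of $C$. It is made of annuli and essential subsurfaces of $F$, so it has no sphere components. It is homologous to $F$, and hence to $F_b$, mod $2$.

Compress $F'$ maximally in $C$, discarding any spheres. This changes neither the homology class nor, except to lower it, the value of $-\chi$. The result consists of parallel copies of components of $F_b$. These components form a basis of $H_2(C;\mathbb Z/2)$, so each occurs at least once. Therefore
\[
\chi(F)-\chi(H\cap F)=\chi(F')\le\chi(F_b)=\chi(F)+2 .
\]
No component of $H\cap F$ is a disk, so $\chi(\Sigma)\ge\chi(H\cap F)\ge-2$.

\medskip
Since $a$ and $b$ cross, $\Sigma$ is not an annulus, a pair of pants or a once-punctured torus. So $\chi(\Sigma)=-2$, and (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:handle}(3)]
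In conclusions (1) and (3) of Proposition \ref{prop:trichotomy}, $N$ contains an essential annulus. Conclusion (2) is excluded by hypothesis.
\end{proof}

To reach genus two we will enlarge $N$. The next lemma brings M\"obius bands back.

\begin{lemma}\label{lem:back}
Let $N$ be non-degenerate and let $a,b$ cross. Let $N^+=N\cup_SR$ be a gluing as in Lemma \ref{lem:glue}, where $S\subset\bd N$ misses $a\cup b$. Suppose that $N[b]$ is reducible or has a $\bd$--reducing disk missing $S$. If $a$ bounds a M\"obius band in $N^+$, then it bounds one in $N$.
\end{lemma}

\begin{proof}
Choose the band to meet $S$ minimally. Each curve of intersection is two-sided in the band, so it bounds a disk there or is parallel to $a$. The surface $S$ is incompressible and $a$ is non-trivial in $\pi_1(N^+)$, so innermost disk exchanges remove the curves of the first kind. If any curves remain, the one nearest to $a$ cobounds with $a$ an annulus in $N$. This contradicts Lemma \ref{lem:parallel}.
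\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:handle}(2)]
Apply Proposition \ref{prop:trichotomy} to $(a,b)$ and to $(b,a)$. If conclusion (1) holds both times, use Lemma \ref{lem:twocables}. If conclusion (2) holds, use Proposition \ref{prop:genus2}. So suppose that $a\cup b\subset\Sigma$ as in conclusion (3).

Let $S=\bd N-\operatorname{int}\Sigma$. Pair off its two or four boundary curves and join each pair by an annulus, respecting orientation. This gives a closed surface $\widehat S$ with no sphere components, in which $\bd S$ is essential. Let $R$ be a simple manifold bounded by $\widehat S$ and a torus, and glue to form the orientable manifold $N^+=N\cup_SR$. It is non-degenerate by Lemma \ref{lem:glue}.

The boundary of $N^+$ consists of the torus and a genus two surface $F^+$, the union of $\Sigma$ and the new annuli. The curves $\bd\Sigma$ are essential in both $F$ and $F^+$, so $a$ and $b$ still cross incoherently in $F^+$. Reducing spheres of $N[a]$ and $N[b]$ remain reducing in $N^+[a]$ and $N^+[b]$, because $R$ is connected and contains a boundary torus. By Proposition \ref{prop:genus2}, $a$ and $b$ bound M\"obius bands in $N^+$. By Lemma \ref{lem:back} they do so in $N$.
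\end{proof}

\section{When the ambient boundary compresses}

The case left open in \cite{Ta3} arises only when $\bd M$ compresses in $M$. Since Theorem \ref{thm:handle} allows lens space summands, a disk with boundary on $\bd M$ can now be traded for a sphere.

\begin{prop}\label{prop:remote}
Let $N$ be non-degenerate and let $a,b\subset F$ cross incoherently. Suppose that each of $N[a]$ and $N[b]$ contains a reducing sphere or a $\bd$--reducing disk with boundary in $\bd N-F$. If both surfaces are disks, suppose that their boundaries are disjoint. Then $a$ and $b$ both bound M\"obius bands in $N$.
\end{prop}

\begin{proof}
Let $S$ be a regular neighborhood in $\bd N-F$ of the boundaries of the two surfaces. It consists of at most two annuli. To each annulus glue a solid torus around which it winds twice. The result $N^+$ is non-degenerate by Lemma \ref{lem:glue}.

A reducing sphere of $N[a]$ remains reducing in $N^+[a]$, because the new solid tori meet the boundary. If the given surface in $N[a]$ is a disk, then its neighborhood and the corresponding solid torus form a punctured $\RP^3$. In both cases $N^+[a]$ is reducible, and likewise $N^+[b]$ is reducible. By Theorem \ref{thm:handle}(2), $a$ and $b$ bound M\"obius bands in $N^+$. The given disks can be isotoped off $S$, so Lemma \ref{lem:back} applies to both curves.
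\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The curves $a=\bd\alpha$ and $b=\bd\beta$ cross incoherently in $F=\bd W$, and $M[\alpha]=N[a]$, $M[\beta]=N[b]$. If $a$ bounds a M\"obius band in $N$, then $N[a]$ has non-empty boundary and an $\RP^3$ summand, so it is reducible. The same holds for $b$. The rest of (1), and all of (2), follow from Theorem \ref{thm:handle}.

For (3), if $M$ is closed apply Proposition \ref{prop:genus2}. Suppose $\bd M\ne\emptyset$. The surface $\bd M[\alpha]-\bd M$ consists of tori. If one of them compresses, then $M[\alpha]$ is reducible, since it has another boundary component. The same holds for $\beta$. So each refilling is either reducible, or has $\bd$--reducing disks and all of them have boundary on $\bd M$. If either refilling is reducible, or if the two have $\bd$--reducing disks with disjoint boundaries on $\bd M$, then Proposition \ref{prop:remote} gives the first alternative. Otherwise the second alternative holds.
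\end{proof}

Both alternatives in Theorem \ref{thm:main}(3) occur. The first is Proposition \ref{prop:examples}(1), and for the second take $M$ to be a regular neighborhood of $W$, as in \cite{Sc2}. Proposition \ref{prop:examples}(2) shows that part (3) fails in every higher genus, even in $S^3$.

Three questions are not answered here. The examples of Proposition \ref{prop:examples}(2) contain essential annuli, and we do not know how far apart two $\bd$--reducible refillings can be when $g\ge3$ and $N$ is simple; see Lou and Zhang \cite{LZ} for separating curves. We do not know whether the order in Theorem \ref{thm:main}(2) can exceed $2$ when $g\ge3$. Finally, for simple $N$, Theorem \ref{thm:handle} shows that two reducing curves do not cross, except possibly when $\bd N$ is a single genus two surface and all their intersections have the same sign. That case cannot arise for meridians, and we leave it open.

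\begin{thebibliography}{ZQL}

\bibitem[Ga1]{Ga1} D. Gabai, \emph{Foliations and the topology of $3$--manifolds II}, J. Differential Geom. 26 (1987) 461--478.

\bibitem[Ga2]{Ga2} D. Gabai, \emph{Genus is superadditive under band connected sum}, Topology 26 (1987) 209--210.

\bibitem[Go]{Go} C. McA. Gordon, \emph{Small surfaces and Dehn filling}, Geom. Topol. Monogr. 2 (1999) 177--199.

\bibitem[GL]{GL} C. McA. Gordon, J. Luecke, \emph{Reducible manifolds and Dehn surgery}, Topology 35 (1996) 385--409.

\bibitem[Gu]{Gu} Q. Guo, \emph{Reducible handle additions along separating slopes}, arXiv:2610.08145.

\bibitem[LZ]{LZ} H. Lou, M. Zhang, \emph{$\bd$--reducible handle additions}, arXiv:1810.09649.

\bibitem[My]{My} R. Myers, \emph{Excellent $1$--manifolds in compact $3$--manifolds}, Topology Appl. 49 (1993) 115--127.

\bibitem[Sc1]{Sc1} M. Scharlemann, \emph{Producing reducible $3$--manifolds by surgery on a knot}, Topology 29 (1990) 481--500.

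\bibitem[Sc2]{Sc2} M. Scharlemann, \emph{Refilling meridians in a genus 2 handlebody complement}, Geom. Topol. Monogr. 14 (2008) 451--475.

\bibitem[SW]{SW} M. Scharlemann, Y.-Q. Wu, \emph{Hyperbolic manifolds and degenerating handle additions}, J. Austral. Math. Soc. Ser. A 55 (1993) 72--89.

\bibitem[Ta1]{Ta1} S. A. Taylor, \emph{Boring split links}, Pacific J. Math. 241 (2009) 127--167.

\bibitem[Ta2]{Ta2} S. A. Taylor, \emph{Band-taut sutured manifolds}, Algebr. Geom. Topol. 14 (2014) 157--215.

\bibitem[Ta3]{Ta3} S. A. Taylor, \emph{Comparing $2$--handle additions to a genus $2$ boundary component}, Trans. Amer. Math. Soc. 366 (2014) 3747--3769.

\bibitem[Wu]{Wu} Y.-Q. Wu, \emph{Sutured manifold hierarchies, essential laminations, and Dehn surgery}, J. Differential Geom. 48 (1998) 407--437.

\bibitem[ZQL]{ZQL} M. Zhang, R. Qiu, Y. Li, \emph{The distance between two separating, reducing slopes is at most $4$}, arXiv:math/0609830.

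\end{thebibliography}

\end{document}
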